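\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm,cite,hyperref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cs}{{\langle s\rangle}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Direct Proof of the Index Formula for Groups of Isometric Linear Canonical Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Savin and Schrohe computed the index of elliptic operators on $\mathbb R^n$ built from Shubin operators and the metaplectic operators of a group $G\subset U(n)$ of polynomial growth. We derive their formula directly from the Weyl calculus, without Bott periodicity, Hilbert modules or a model operator. For summable symbols the argument needs no growth condition on $G$.
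\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a subgroup of $U(n)$, acting on $L^2(\mathbb R^n)$ by metaplectic operators $R_g$. This article concerns the index of operators
\begin{equation}\label{gop}
D=\sum_{g\in G}D_gR_g
\end{equation}
whose coefficients $D_g$ are Shubin pseudodifferential operators of order zero.

When the group acts by changes of variables on a closed manifold, such operators have a well developed elliptic theory and index theory \cite{AL,NSS}. For quantized canonical transformations on closed manifolds see \cite{SSS,SS2,GKN}. The operators \eqref{gop} were introduced by Savin and Schrohe \cite{SS}. For $G$ of polynomial growth they expressed the index as a sum, over conjugacy classes, of integrals of a Chern character form over fixed subspaces. Their proof is the only one we know of. It classifies elliptic operators up to stable homotopy, shows that the Euler operator is $U(n)$-equivariant, and establishes Bott periodicity for crossed products (cf.~\cite{HKT}) by means of indices of operators on Hilbert modules and Atiyah's rotation trick. Both sides of the formula are then evaluated on twisted Euler operators, using the localized Chern character of \cite{NSS}.

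We give a proof that needs none of these steps. It rests on the fact that the de Rham differential is inner for the Moyal product with parameter $h>0$:
$$
da=[\theta,a],\qquad \theta=\frac ih\sum_j(p_jdx_j-x_jdp_j),\qquad \theta^2=\frac ih\,\omega ,
$$
where $\omega$ is the symplectic form. Since $\theta$ is $U(n)$-invariant, this remains true in the crossed product by $G$. Hence every projection $e$ there satisfies
\begin{equation}\label{key}
e\,de\,de=(e\theta e)^2-\frac ih\,\omega\, e .
\end{equation}
Graded traces annihilate positive even powers of an odd element, so the Chern number of $e$ is simply its operator trace. An explicit polynomial formula deforms the symbol projection of $D$ into Moyal projections $e_h$ whose relative trace is $\ind D$. Letting $h\to0$ gives the index formula, one conjugacy class at a time.

The strategy of replacing the trace by an equivalent cocycle that has a classical limit is due to Elliott, Natsume and Nest \cite{ENN}, who treated the trivial group; see also \cite{Fed,NT}. Ren, Wang and Wang \cite{RWW} extended it to operators commuting with a compact subgroup of $SO(n)$. These two papers are the closest to ours. They work with graph projections in continuous fields of $C^*$-algebras and do not cover the operators \eqref{gop}. Our other ingredients also have a history. The form $\theta$ is the flat model of Fedosov's Abelian connection \cite{Fed}, and the use we make of it is the Chern--Weil argument. The formula for $e_h$ is the usual one for the boundary map in $K$-theory, see \cite{CM}. Analytic indices localized at conjugacy classes were studied semiclassically in \cite{SS2}, and Mehler's formula was applied to traces involving $R_g$ in \cite{SS3}. Our contribution is to see that \eqref{key} applies to the crossed product as it stands, and to choose $e_h$ so that its limit is exactly the projection in the index formula.

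We quote only basic properties of the Weyl calculus, the trace formula for the Fredholm index, and the facts that are needed to define the topological index of a nonsmooth symbol. No result proved in \cite{SS} is used.

\section{Weyl Quantization and the Unitary Group}

\paragraph{Conventions.}
On $T^*\mathbb R^n=\mathbb R^{2n}$ we use the form $\omega=\sum_jdp_j\wedge dx_j$ and the complex coordinates $z_j=p_j-ix_j$. The linear isometries preserving $\omega$ form the group $U(n)$, which acts on functions and forms by $g(a)=(g^{-1})^*a$. For $s\in U(n)$ put
$$
L_s=\ker(1-s),\qquad k=k(s)=\dim_{\mathbb C}L_s,\qquad
\Delta(s)=\det\nolimits_{\mathbb C}(1-s|_{L_s^\perp}),
$$
with $\Delta(1)=1$. The numbers $k$ and $\Delta$ are invariant under conjugation. We orient $L_s$ by $\omega^k$. An integral over the zero subspace means evaluation at $0$.

\paragraph{The Weyl calculus.}
Let $\Gamma^m$ be the Fr\'echet space of smooth functions on $\mathbb R^{2n}$ for which the $U(n)$-invariant seminorms $\sup_z(1+|z|)^{j-m}|\nabla^ja(z)|$, $j\ge0$, are finite. For $0<h\le1$ let $\Op_h(a)$ be the operator with Weyl symbol $a(\sqrt h\,z)$. The Moyal product is defined by $\Op_h(a\#_hb)=\Op_h(a)\Op_h(b)$, and $\#_0$ denotes the pointwise product. We use the following standard facts.

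\begin{itemize}
\item[(W1)] The maps $(a,b)\mapsto a\#_hb$ and $(a,b)\mapsto h^{-1}(a\#_hb-ab)$ are continuous from $\Gamma^m\times\Gamma^{m'}$ to $\Gamma^{m+m'}$ and $\Gamma^{m+m'-2}$, respectively, uniformly in $h\in(0,1]$.\footnote{This is \cite[Theorem 18.5.4]{Hor} for the metrics $h|dz|^2/(1+h|z|^2)$, which are slowly varying and temperate uniformly in $h$.} The $\#_h$-commutators with the coordinates are $[x_j,a]=ih\,\partial_{p_j}a$ and $[p_j,a]=-ih\,\partial_{x_j}a$.

\item[(W2)] For fixed $h$, the map $\Op_h$ is continuous from $\Gamma^0$ to the bounded operators on $L^2(\mathbb R^n)$, and from $\Gamma^m$, $m<-2n$, to the trace class \cite[\S\S24, 27]{Shu}.

\item[(W3)] For $g\in U(n)$ there is a unique unitary operator $R_g$ that fixes $e^{-|x|^2/2}$ and satisfies $R_g\Op_h(a)R_g^{-1}=\Op_h(g(a))$ for all $a$ and $h$. The map $g\mapsto R_g$ is a representation. If $g=\diag(\lambda_1,\dots,\lambda_n)$, then $R_gu_\nu=\lambda^\nu u_\nu$, where $u_\nu$, $\nu\in\mathbb N_0^n$, is the Hermite basis \cite[Ch.~4]{Fol}.
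\end{itemize}
The operators $R_g$ of \cite{SS} are metaplectic and fix the Gaussian, so they are those of (W3).

\paragraph{A trace formula.}
The determinants in the index formula come from the following version of Mehler's formula. We write $\widehat a(\zeta)=\int e^{-iz\cdot\zeta}a(z)\,dz$, with the real scalar product on $\mathbb R^{2n}$.

\begin{lemma}\label{mehler}
For each $s\in U(n)$ there is a real quadratic form $Q_s$ on $L_s^\perp$ such that, for all $a\in\Gamma^m$ with $m<-2n$,
\begin{equation}\label{trace}
(2\pi h)^k\Delta(s)\Tr(\Op_h(a)R_s)=(2\pi)^{2k-2n}\int_{L_s^\perp}\widehat a(\zeta)e^{ihQ_s(\zeta)}\,d\zeta .
\end{equation}
This expression is bounded by a continuous seminorm of $a$ that is independent of $h$ and $s$. As $h\to0$, it tends to $\int_{L_s}a$ (Lebesgue measure).
\end{lemma}

\begin{proof}
All derivatives of $a$ are integrable. So $\widehat a$ is continuous, and $(1+|\zeta|)^{2n+1}|\widehat a(\zeta)|$ is bounded by a seminorm of $a$. The last two assertions therefore follow from \eqref{trace}, dominated convergence and Fourier inversion.

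To prove \eqref{trace}, let $W(\zeta)$ be the unitary operator with Weyl symbol $e^{iz\cdot\zeta}$. If $n=1$, then $W(\zeta)=e^{-|\gamma|^2/2}e^{\gamma A^*}e^{-\bar\gamma A}$, where $Au_\nu=\sqrt\nu\,u_{\nu-1}$ and $\gamma\in\mathbb C$ satisfies $|\gamma|^2=|\zeta|^2/2$. Hence, for $|\mu|<1$,
$$
K_\mu(\zeta):=\sum_\nu\mu^\nu(W(\zeta)u_\nu,u_\nu)
=e^{-|\gamma|^2/2}\sum_{\nu,j}\mu^\nu\binom\nu j\frac{(-|\gamma|^2)^j}{j!}
=\frac1{1-\mu}\,e^{-\frac{1+\mu}{1-\mu}\frac{|\zeta|^2}4}.
$$
For general $n$ we may assume by (W3) that $s=\diag(\lambda_1,\dots,\lambda_n)$, with $\lambda_j=1$ exactly for $j\le k$. Write $\zeta=(\zeta_1,\dots,\zeta_n)$ with $\zeta_j\in\mathbb R^2$. The operator $\Op_h(a)=(2\pi)^{-2n}\int\widehat a(\zeta)W(\sqrt h\,\zeta)\,d\zeta$ is of trace class, so Abel summation in the Hermite basis gives
$$
\Tr(\Op_h(a)R_s)=\lim_{t\nearrow1}\,(2\pi)^{-2n}\int\widehat a(\zeta)\prod_{j=1}^nK_{t\lambda_j}(\sqrt h\,\zeta_j)\,d\zeta .
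$$
For $j\le k$, the $j$th factor is a positive Gaussian that concentrates at $\zeta_j=0$ and has mass $4\pi/(h(1+t))\to2\pi/h$. For $j>k$ it stays bounded, since $\operatorname{Re}\frac{1+\mu}{1-\mu}>0$, and tends to
$$
\frac1{1-\lambda_j}\exp\Bigl(-h\,\frac{1+\lambda_j}{1-\lambda_j}\,\frac{|\zeta_j|^2}4\Bigr).
$$
The exponent here is purely imaginary, and \eqref{trace} follows.
\end{proof}

\section{Elliptic Operators and the Index Theorem}

This section recalls the setting of \cite{SS}. The group $G\subset U(n)$ carries the discrete topology, $C^*$-crossed products are maximal, and projections need not be self-adjoint.

\paragraph{Elliptic operators.}
Let $\Psi$ be the norm closure of the classical Shubin operators of order zero. The principal symbol identifies its quotient by the compact operators with $C(\mathbb S^{2n-1})$, equivariantly by (W3). A {\em $G$-operator} is a triple $\mathcal D=(D,P_1,P_2)$ with projections $P_1,P_2\in\Mat_N(C^*(G))$ and $D=P_2DP_1\in\Mat_N(\Psi\rtimes G)$. Through \eqref{gop} it defines an operator
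$$
D:\im P_1\longrightarrow\im P_2
$$
between closed subspaces of $L^2(\mathbb R^n,\mathbb C^N)$. Its symbol is $\sigma=\sigma(D)\in\Mat_N(C(\mathbb S^{2n-1})\rtimes G)$.

\begin{definition}
$\mathcal D$ is {\em elliptic} if $r\sigma=P_1$ and $\sigma r=P_2$ for some (necessarily unique) $r=P_1rP_2\in\Mat_N(C(\mathbb S^{2n-1})\rtimes G)$. We call its symbol {\em summable} if in addition $P_1,P_2\in\Mat_N(\ell^1(G))$ and $\sigma,r\in\Mat_N(\ell^1(G,C^l(\mathbb S^{2n-1})))$ for every $l$.
\end{definition}

The universal property of the crossed product gives a homomorphism from $C(\mathbb S^{2n-1})\rtimes G$ to the Calkin algebra that sends $\sigma(D)$ to the class of $D$. So elliptic operators are Fredholm, and for fixed $P_1,P_2$ the index $\ind\mathcal D$ is a locally constant function of $\sigma$.

\paragraph{The symbol projection.}
Extend $\sigma$ and $r$ to $\mathbb R^{2n}\setminus0$ as homogeneous functions of degree zero. Choose smooth radial functions $\chi,\kappa\ge0$ with $\chi^2+\kappa^2=1$, such that $\chi$ has compact support and $\kappa$ vanishes near $0$. Then
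\begin{equation}\label{proj}
e_0=\begin{pmatrix}\chi^2P_1&\chi\kappa\,r\\ \chi\kappa\,\sigma&\kappa^2P_2\end{pmatrix},\qquad
f=\begin{pmatrix}0&0\\0&P_2\end{pmatrix}
\end{equation}
are projections that agree near infinity, and one sets
$$
[\sigma(\mathcal D)]=[e_0]-[f]\in K_0(C_0(\mathbb R^{2n})\rtimes G).
$$
In the notation of \cite{SS}, $\chi=\cos(\psi/2+\pi/4)$ and $\kappa=\sin(\psi/2+\pi/4)$.

\paragraph{Forms on the crossed product.}
Let $\Omega^m$ be the Fr\'echet space of collections $\alpha=\{\alpha_g\}_{g\in G}$ of matrix-valued differential forms on $\mathbb R^{2n}$, with coefficients in $\Gamma^m$, such that $\sum_g\|\alpha_g\|<\infty$ for each seminorm of $\Gamma^m$. The superscript is the order and not the form degree. Let $\mathcal A^m\subset\Omega^m$ be the subspace of $0$-forms. For $0\le h\le1$ put
$$
(\alpha\#_h\beta)_g=\sum_{g_1g_2=g}\alpha_{g_1}\#_h\,g_1(\beta_{g_2}),
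$$
where coefficients are multiplied by $\#_h$ and differentials by $\wedge$. This product is associative by (W3). Since the seminorms are invariant, the continuity statements in (W1) hold for the spaces $\Omega^m$ as well. The differential $d$ acts componentwise. For a $\#_h$-projection $e\in\mathcal A^0$ let
$$
\ch_h(e)=e\exp\Bigl(-\frac{de\,de}{2\pi i}\Bigr)\qquad\text{(all products are $\#_h$)}.
$$
If $f$ is a constant projection, that is, one over $\ell^1(G)$, then $\ch_h(f)=f$.

\paragraph{The topological index.}
For a conjugacy class $\cs\subset G$ and $\alpha\in\Omega^m$, $m<-2n$, put
$$
\tau_\cs(\alpha)=\sum_{g\in\cs}\ \int_{L_g}\tr\alpha_g|_{L_g}.
$$
The {\em localized topological index} of a summable symbol is
\begin{equation}\label{indt}
\ind_t[\sigma(\mathcal D)](s)=\frac1{\det(1-s|_{L_s^\perp})}\,\tau_\cs\bigl(\ch_0(e_0)-\ch_0(f)\bigr).
\end{equation}

Polynomial growth serves only to extend this definition to all symbols. Let $X$ be a point, $\mathbb S^{2n-1}$, or $\mathbb S^{2n}=\mathbb R^{2n}\cup\{\infty\}$. An element $\{a_g\}$ of $\Mat_N(C(X)\rtimes G)$ is {\em smooth} if each norm $\|a_g\|_{C^l}$ decays faster than any power of the word length of $g$. Schweitzer's theorem \cite{Sch} states:
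\begin{itemize}
\item[(S)] If $G$ has polynomial growth, the smooth elements form a dense subalgebra of $\Mat_N(C(X)\rtimes G)$ that is closed under holomorphic functional calculus.
\end{itemize}
In particular, the two algebras have the same group $K_0$. As $\tau_\cs$ is a closed graded trace for $\#_0$, the map $\tau_\cs\circ\ch_0$ on smooth projections defines a functional on $K_0(C(\mathbb S^{2n})\rtimes G)$, see \cite{Con}. Its restriction to the subgroup $K_0(C_0(\mathbb R^{2n})\rtimes G)$ gives \eqref{indt} the meaning it has in \cite{SS} for an arbitrary elliptic symbol.

\paragraph{The index theorem.}

\begin{theorem}\label{main}
Let $\mathcal D$ be an elliptic $G$-operator. Suppose that either
\begin{itemize}
\item[\rm(a)] $G\subset U(n)$ has polynomial growth, or
\item[\rm(b)] $G\subset U(n)$ is arbitrary and the symbol of $\mathcal D$ is summable.
\end{itemize}
Then
\begin{equation}\label{formula}
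\ind\mathcal D=\sum_{\cs\subset G}\ind_t[\sigma(\mathcal D)](s),
\end{equation}
and the series converges absolutely.
\end{theorem}

Case (a) is the theorem of Savin and Schrohe. We prove (b) and deduce (a) by approximation.

\begin{example}\label{ex}
Let $n=1$ and let $G$ be the group of $l$th roots of unity. The projections $P_1=\frac1l\sum_\lambda R_\lambda$ and $P_2=\frac1l\sum_\lambda\lambda R_\lambda$ select the $u_\nu$ with $\nu\equiv0$ and $\nu\equiv-1$ modulo $l$. The shift $u_\nu\mapsto u_{\nu-1}$, $u_0\mapsto0$, has symbol $iz/|z|$ and maps $\im P_1$ onto $\im P_2$ with index $1$. In \eqref{formula} the identity contributes $1/l$. So does each $\lambda\ne1$, because $\tr(e_0-f)_\lambda(0)=(1-\lambda)/l$ and $\Delta(\lambda)=1-\lambda$.
\end{example}

\begin{remark}
The arXiv version of \cite{SS} uses the coordinates $p+ix$ when introducing $U(n)$, and $p-ix$ when defining the topological index. The resulting determinants are complex conjugate. We use $p-ix$, and this choice is forced: with the other one the sum in Example~\ref{ex} would be $2/l$.
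\end{remark}

\section{Localized Traces and the Deformed Chern Character}

Fix a conjugacy class $\cs\subset G$ and let $k=k(s)$.

\paragraph{Localized traces.}
For $g\in\cs$ let $v_g$ be the positive unit $2k$-vector of $L_g$. For a form $\xi$ on $\mathbb R^{2n}$, let $\xi[v_g]$ be the function on $\mathbb R^{2n}$ obtained by evaluating its component of degree $2k$ on $v_g$. Thus $\omega^k[v_g]=k!$. For $h>0$, $m<-2n$, $a\in\mathcal A^m$ and $\alpha\in\Omega^m$ define
\begin{align*}
\Tr^h_\cs(a)&=\sum_{g\in\cs}\Tr\bigl(\Op_h(a_g)R_g\bigr),\\
\tau^h_\cs(\alpha)&=(2\pi h)^k\sum_{g\in\cs}\Tr\bigl(\Op_h(\alpha_g[v_g])R_g\bigr).
\end{align*}
Both functionals are continuous by (W2). From now on, brackets $[\cdot\,,\cdot]$ denote graded commutators for $\#_h$.

\begin{lemma}\label{traces}
{\rm(i)} If $m+m'<-2n$, then $\tau^h_\cs$ vanishes on $[\Omega^m,\Omega^{m'}]$ and $\Tr^h_\cs$ vanishes on $[\mathcal A^m,\mathcal A^{m'}]$.

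{\rm(ii)} If $m<-2n$ and $\alpha_h\to\alpha_0$ in $\Omega^m$ as $h\to0$, then $\tau^h_\cs(\alpha_h)\to\Delta(s)^{-1}\tau_\cs(\alpha_0)$.
\end{lemma}

\begin{proof}
(i) Finite collections of compactly supported forms are dense in $\Omega^m$ for the topology of $\Omega^{m+\varepsilon}$, $\varepsilon>0$. By continuity it is enough to consider $[\alpha,\beta]$, where $\alpha$ has the single component $a\xi$ at $g_1$ and $\beta$ has the single component $b\eta$ at $g_2$. Here $a,b$ are compactly supported matrix functions and $\xi,\eta$ are constant scalar forms of pure degree. The elements $g=g_1g_2$ and $g'=g_2g_1$ are conjugate, and we may assume that they lie in $\cs$. By (W3),
\begin{align*}
\tau^h_\cs(\alpha\#_h\beta)&=(2\pi h)^k\Tr\bigl(\Op_h(a)R_{g_1}\Op_h(b)R_{g_2}\bigr)\cdot(\xi\wedge g_1(\eta))[v_g],\\
\tau^h_\cs(\beta\#_h\alpha)&=(2\pi h)^k\Tr\bigl(\Op_h(b)R_{g_2}\Op_h(a)R_{g_1}\bigr)\cdot(\eta\wedge g_2(\xi))[v_{g'}].
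\end{align*}
The two operator traces are equal, which settles the claim for $\Tr^h_\cs$. Since $g_1v_{g'}=v_g$ and $g$ is the identity on $L_g$, we also have
$$
(\eta\wedge g_2(\xi))[v_{g'}]=(g_1(\eta)\wedge g(\xi))[v_g]=(-1)^{\deg\xi\deg\eta}(\xi\wedge g_1(\eta))[v_g].
$$

(ii) By the bound in Lemma~\ref{mehler}, the functionals $\tau^h_\cs$, $0<h\le1$, are equicontinuous on $\Omega^m$. By the same lemma they converge to $\Delta(s)^{-1}\tau_\cs$ on the finite collections, which are dense.
\end{proof}

\paragraph{The Chern number is a trace.}

\begin{proposition}\label{chern}
Let $h>0$ and let $e,f\in\mathcal A^0$ be $\#_h$-projections, with $f$ constant and $e-f\in\mathcal A^m$ for some $m<-4n$. Then
$$
\tau^h_\cs\bigl(\ch_h(e)-\ch_h(f)\bigr)=\Tr^h_\cs(e-f).
$$
\end{proposition}

\begin{proof}
All products are $\#_h$. Regard $\omega$ and $\theta=\frac ih\sum_j(p_jdx_j-x_jdp_j)$ as elements of $\Omega^0$ and $\Omega^1$ supported at the identity of $G$. Both forms are $U(n)$-invariant, since $\theta$ is a multiple of the contraction of $\omega$ with the radial vector field. So $\omega$ is central, and the commutation relations in (W1) give
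$$
da=\theta a-a\theta\quad(a\in\mathcal A^0),\qquad \theta^2=\frac ih\,\omega .
$$
Put $X=e\theta e$ and $Y=f\theta f$. Then
$$
e\,de\,de=(e\theta e-e\theta)(\theta e-e\theta)=X^2-\frac ih\,\omega e,
$$
which is \eqref{key}. As $eX=Xe=X$, it follows that
\begin{equation}\label{binom}
e(de\,de)^k=\Bigl(\frac{\omega}{ih}\Bigr)^ke+\sum_{j=1}^k\binom kj\Bigl(\frac\omega{ih}\Bigr)^{k-j}X^{2j}.
\end{equation}
The same identity holds for $f$ and $Y$. Since $X$ and $Y$ are $1$-forms,
$$
2(X^{2j}-Y^{2j})=[X-Y,\,X^{2j-1}]+[Y,\,X^{2j-1}-Y^{2j-1}].
$$
Here $X,Y\in\Omega^1$ and $X-Y\in\Omega^{m+1}$, so in each commutator the orders add up to $m+2j<-2n$. By Lemma~\ref{traces}(i), $\tau^h_\cs$ vanishes on $\omega^{k-j}(X^{2j}-Y^{2j})$. This functional sees only the component of degree $2k$, so \eqref{binom} yields
\[
\tau^h_\cs\bigl(\ch_h(e)-\ch_h(f)\bigr)=\frac{\tau^h_\cs\bigl(\omega^k(e-f)\bigr)}{k!\,(2\pi h)^k}=\Tr^h_\cs(e-f).\qedhere
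\]
\end{proof}

\section{Proof of the Index Formula}

Until the last paragraph, the symbol of $\mathcal D$ is assumed summable.

\paragraph{Deforming the symbol projection.}
Say that a family $\alpha_h$, $0\le h\le1$, has {\em order $m$} if $\alpha_h\in\Omega^m$ and $\alpha_h\to\alpha_0$ in $\Omega^m$ as $h\to0$. By (W1), orders add under $\#_h$. Using pointwise multiplication, define three elements of $\mathcal A^0$ that do not depend on $h$:
$$
a=\kappa\sigma,\qquad b=\frac{\kappa}{1+\chi}\,r,\qquad w=(\chi+\chi^2+\dots+\chi^{2n})\,b .
$$
Note that $w\in\mathcal A^m$ for every $m$, that $b\#_0a=(1-\chi)P_1$, and that $a\#_0b=(1-\chi)P_2$.

In the rest of this paragraph, juxtaposition means $\#_h$. Multiplication by the constant elements $P_j$ does not depend on $h$, so $a=P_2aP_1$, $b=P_1bP_2$ and $w=P_1wP_2$. By (W1), the families
$$
T_1=P_1-ba,\qquad T_2=P_2-ab
$$
have order $-2$, and $T_j=\chi P_j$ at $h=0$. Put
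$$
c=(1+T_1+\dots+T_1^{2n})\,b-w .
$$
The term $w$ is chosen so that $c=b$ at $h=0$. Since $aT_1=T_2a$, we have
$$
S_1:=P_1-ca=T_1^{2n+1}+wa,\qquad S_2:=P_2-ac=T_2^{2n+1}+aw .
$$
So $S_j$ has order $-4n-2$ and equals $\chi P_j$ at $h=0$. Finally let $q=(1+S_1)c$. Since $aS_1=S_2a$,
\begin{equation}\label{param}
qa=P_1-S_1^2,\qquad aq=P_2-S_2^2 .
\end{equation}
Define
\begin{equation}\label{eh}
e_h=\begin{pmatrix}S_1\\ a\end{pmatrix}\begin{pmatrix}S_1& q\end{pmatrix}
=\begin{pmatrix}S_1^2&S_1q\\ aS_1&P_2-S_2^2\end{pmatrix}.
\end{equation}
The row times the column is $S_1^2+qa=P_1$, so $e_h$ is a $\#_h$-projection. The family $e_h-f$ has order $-4n-2$. At $h=0$ we have $q=\kappa r$, and \eqref{eh} is exactly the projection $e_0$ of \eqref{proj}.

\paragraph{The analytic index.}

\begin{lemma}\label{analytic}
The number $\ind_\cs\mathcal D:=\Tr^h_\cs(e_h-f)$ does not depend on $h\in(0,1]$. The series $\sum_\cs\ind_\cs\mathcal D$ converges absolutely to $\ind\mathcal D$.
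\end{lemma}

\begin{proof}
The substitution $z\mapsto\sqrt h\,z$ carries $\#_h$ to $\#_1$ and $\Tr^h_\cs$ to $\Tr^1_\cs$, and it fixes $P_1,P_2$. Let $a_h$ and $q_h$ be the images of $a$ and of the value of $q$ at $h$. In this proof all products are $\#_1$. By \eqref{param} and \eqref{eh},
\begin{equation}\label{calderon}
\Tr^h_\cs(e_h-f)=\Tr^1_\cs(P_1-q_ha_h)-\Tr^1_\cs(P_2-a_hq_h).
\end{equation}
Compute modulo the ideal $\mathcal A^{-2n-1}$ of $\mathcal A^0$. We have $a_h\equiv a_1$, because $\sigma$ is homogeneous and $\kappa(\sqrt h\,z)-\kappa(z)$ has compact support. Hence $q_h\equiv q_ha_1q_1\equiv q_ha_hq_1\equiv q_1$. The values of \eqref{calderon} at $h$ and at $1$ differ by
$$
\Tr^1_\cs\bigl([a_h-a_1,q_h]+[a_1,q_h-q_1]\bigr),
$$
which is zero by Lemma~\ref{traces}(i).

Now take $h=1$ and sum \eqref{calderon} over the conjugacy classes. By (W2), the sum converges absolutely to
$$
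\Tr(P_1-BA)-\Tr(P_2-AB),
$$
where $A$ and $B$ are the images of $a_1$ and $q_1$ under the representation $\{y_g\}\mapsto\sum_g\Op_1(y_g)R_g$. This is the index of $A:\im P_1\to\im P_2$, by the formula $\ind A=\Tr(1-BA)-\Tr(1-AB)$, valid for bounded operators whenever both remainders are of trace class \cite[Proposition 19.1.14]{Hor}. Since $A$ has symbol $\sigma$, its index is $\ind\mathcal D$.
\end{proof}

\paragraph{The classical limit.}
By Lemma~\ref{analytic} and Proposition~\ref{chern},
$$
\ind_\cs\mathcal D=\tau^h_\cs\bigl(\ch_h(e_h)-f\bigr)\qquad\text{for all }h\in(0,1].
$$
The family $\ch_h(e_h)-f$ has order $-4n-2$, since $e_h-f$ and $de_h=d(e_h-f)$ do. Letting $h\to0$ and using Lemma~\ref{traces}(ii), we obtain
$$
\ind_\cs\mathcal D=\Delta(s)^{-1}\tau_\cs\bigl(\ch_0(e_0)-f\bigr)=\ind_t[\sigma(\mathcal D)](s).
$$
Together with Lemma~\ref{analytic}, this proves Theorem~\ref{main} in case (b).

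\paragraph{Groups of polynomial growth.}
In case (a) we use (S) to make the symbol smooth, without changing $\ind\mathcal D$ or $[\sigma(\mathcal D)]$.

Choose smooth projections $P_j'$ so close to $P_j$ that $U_j=P_j'P_j+(1-P_j')(1-P_j)$ is invertible. Then $P'_j=U_jP_jU_j^{-1}$. Passing to $(U_2DU_1^{-1},P_1',P_2')$ preserves the index and conjugates $e_0$ and $f$ by $\diag(U_1,U_2)$. So we may assume that $P_1$ and $P_2$ are smooth.

Next choose a smooth $\sigma'=P_2\sigma'P_1$ close to $\sigma$. The symbols $\sigma+t(\sigma'-\sigma)$, $0\le t\le1$, are elliptic, with inverses $(1+tr(\sigma'-\sigma))^{-1}r$ that depend continuously on $t$. Hence the index and the class of \eqref{proj} are unchanged if we replace $D$ by $\{\Op_1(\kappa\sigma'_g)\}$, whose symbol is $\sigma'$.

The inverse $r'$ of $\sigma'$ is smooth as well. Indeed, if $y=P_1yP_2$ is smooth and close to $r'$, then $1-P_1+y\sigma'$ is smooth and close to $1$, and $r'=(1-P_1+y\sigma')^{-1}y$.

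On a group of polynomial growth, rapid decay implies summability. So case (b) applies, and Theorem~\ref{main} is proved. \qed

\end{document}
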